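\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar g}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{df}[lem]{Definition}
\numberwithin{equation}{section}

\title{\bf Connected sums of $\sigma_k$--Yamabe metrics\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the gluing theorem of Catino and Mazzieri. If $2\le 2k<n$, the connected sum of two closed non degenerate $n$--dimensional solutions of the positive $\sigma_k$--Yamabe problem carries a family of non degenerate solutions, which converge smoothly to the given ones away from the gluing points. We choose the neck to be a subsolution and control it by the maximum principle, using the cylindrical metric as a barrier.
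\end{abstract}

\centerline{\bf AMS subject classification: 53C21, 35J60, 35B50}

\section{Introduction and statement of the result}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge3$, with Schouten tensor
\[
A_g:=\tfrac1{n-2}\Big(Ric_g-\tfrac{R_g}{2(n-1)}\,g\Big).
\]
Write $\sigma_j(g^{-1}A_g)$ for the $j$--th elementary symmetric function of the eigenvalues of $g^{-1}A_g$. The metric is {\em $k$--admissible} if these functions are positive for $1\le j\le k$. By a {\em solution of the positive $\sigma_k$--Yamabe problem} we mean a $k$--admissible metric with
\begin{equation}\label{yamabe}
\sigma_k(g^{-1}A_g)=2^{-k}\tbinom nk .
\end{equation}
For $k=1$ this is the equation of constant positive scalar curvature. For $k\geq 2$ it is fully nonlinear. A $k$--admissible conformal class is known to contain a solution in the locally conformally flat case \cite{ll,gwflow}, when $2k>n$ \cite{gv}, and when the equation is variational \cite{stw}. The recent preprint \cite{cgw} treats all dimensions up to an explicit bound $N(k)$. These results do not locate the solution or show that it is non degenerate, and we shall not use them.

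\medskip

Given two $n$--manifolds $(M_i,g_i)$, points $p_i\in M_i$ and normal coordinates at these points, the connected sum with necksize $\e$ is
\[
M_\e:=\big[(M_1\setminus B(p_1,\e))\sqcup(M_2\setminus B(p_2,\e))\big]/\sim\,,
\]
where $\sim$ identifies boundary points having the same coordinates. Gromov--Lawson \cite{gl} and Schoen--Yau \cite{sy} showed that connected sums preserve the existence of a metric of positive scalar curvature. Guan, Lin and Wang \cite{glw} did the same for $k$--admissible metrics when $2k<n$. Metrics of constant scalar curvature were glued by Joyce \cite{joyce} and by Mazzeo, Pollack and Uhlenbeck \cite{mpu}. The corresponding theorem for \eqref{yamabe} is due to Catino and Mazzieri \cite{cm}, under the following hypothesis.

\begin{df}
A solution $g$ is {\em non degenerate} if the linearization of \eqref{yamabe} at $g$, with respect to conformal changes, has trivial kernel.
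\end{df}

The operator linearized in \cite{cm} is the difference of the two sides of \eqref{yamabe} multiplied by a positive factor, so the two definitions agree.

\begin{thm}[Catino--Mazzieri]\label{main}
Let $2\le 2k<n$, let $(M_1,g_1)$ and $(M_2,g_2)$ be closed $n$--dimensional non degenerate solutions of the positive $\sigma_k$--Yamabe problem, and let $p_i\in M_i$. Fix any $\e_0>0$ smaller than the injectivity radii at $p_1$ and $p_2$. For every $\e\in(0,\e_0]$ there is a smooth, $k$--admissible, non degenerate metric $\widetilde g_\e$ on $M_\e$ satisfying \eqref{yamabe}. As $\e\to0$,
\[
\|\widetilde g_\e-g_i\|_{C^l(K_i)}\longrightarrow0
\]
for every $l$ and every compact set $K_i\subset M_i\setminus\{p_i\}$, $i=1,2$.
\end{thm}

In \cite{cm} the unit balls about the $p_i$ are normal balls, and $\e_0$ is required to depend only on $n$, $k$ and the $C^2$ norms of the metrics. In that setting Theorem \ref{main} allows $\e_0=1/2$. This uniformity holds only because the manifolds $M_\e$ are all diffeomorphic. The substance of the theorem is the construction for $\e\le\e_1$, and our threshold $\e_1$ depends on the manifolds and on the points $p_i$. The condition $2k<n$ cannot be dropped, by the examples in \cite{cm}.

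\medskip

The proof in \cite{cm} inserts a neck of zero $\sigma_k$--curvature and perturbs it. It uses weighted H\"older spaces, a blow--up analysis with three regimes, an asymptotic expansion at the punctures, Dirichlet to Neumann maps and a Newton scheme. We avoid these steps by not asking the correction to be small on the neck. We insert a neck of large positive $\sigma_k$--curvature, which is a subsolution, and remove the error by the continuity method. Since the equation is concave, the cylindrical metric gives a barrier for the linearization at {\em every} solution along the path, whatever its ellipticity constants are. The maximum principle then controls the neck by its complement, where the non degeneracy of $g_1$ and $g_2$ applies. No derivative estimate uniform in $\e$ is needed on the neck, and the metrics need not be conformally flat near the $p_i$.

Several ingredients are known. The profile of our neck is of the type used by Guan--Wang \cite{gwineq} and Guan--Lin--Wang \cite{glw} to build admissible metrics. Li and Nguyen \cite{ln} use barriers near punctures to construct Green's functions for these equations. For convexity properties of the conformal Schouten tensor related to Lemma \ref{concave}, see \cite{viac}, \cite{gvconv} and \cite[Lemma A.1]{lnw}. Proving invertibility by contradiction with the non degeneracy of the summands goes back to \cite{mpu} and is also done in \cite{cm}. The interior estimate of Lemma \ref{interior} is due to Guan and Wang \cite{gwloc}, and we include the short proof found by S.~Chen \cite{chen}. What is new here, as far as we know, is the treatment of the neck in Lemmas \ref{mp} and \ref{upper} and its use in the continuity method. We quote only the algebraic properties of $\sigma_k$, linear elliptic theory and the Evans--Krylov theorem.

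\medskip

Section \ref{s:cone} collects the algebraic facts. Section \ref{s:as} defines the approximate solutions and the continuity path. Section \ref{s:lin} contains the maximum principle on the neck, and Section \ref{s:nonlin} completes the proof.

\section{The $\sigma_k$--operator for $2k<n$}\label{s:cone}

Let $\Gamma$ be the set of symmetric $n\times n$ matrices with $\sigma_1,\dots,\sigma_k>0$, and put $F:=2\binom nk^{-1/k}\sigma_k^{1/k}$. The following facts are classical \cite{garding,cns}. The set $\Gamma$ is an open convex cone containing the positive definite matrices. On $\Gamma$ the function $F$ is smooth, concave and homogeneous of degree one, and its gradient $F'$ is positive definite. It extends continuously by zero to $\partial\Gamma$. Consequently, for $X\in\Gamma$ and $Y\in\overline\Gamma$,
\begin{equation}\label{cone}
X+Y\in\Gamma,\qquad F(X+Y)\ge F(X)+F(Y),\qquad F'(X)\cdot Y\ge F(Y),\qquad F'(X)\cdot X=F(X).
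\end{equation}
Given a metric $h$, we identify symmetric $2$--tensors with their matrices in an $h$--orthonormal frame, and we write $F_h$ when the metric has to be specified. Thus \eqref{yamabe} reads $F_g(A_g)=1$. Note that $F_{e^{-2u}h}=e^{2u}F_h$, and that membership in $\Gamma$ depends only on the conformal class of $h$.

For a unit covector $\omega$ let $S_b:=h-(2+b)\,\omega\otimes\omega$. Its eigenvalues are $-1-b,1,\dots,1$, so
\[
\sigma_j(S_b)=\tbinom{n-1}{j-1}\big(\tfrac{n-2j}{j}-b\big).
\]
We fix $a:=1/n$. The hypothesis $2k<n$ gives $a<(n-2k)/k$, and therefore
\begin{equation}\label{Sb}
S_{-1},\ S_0,\ S_a\in\Gamma,\qquad F(S_0)>F(S_a).
\end{equation}
The Schouten tensor of $e^{-2u}h$ is
\begin{equation}\label{conf}
A_h[u]:=A_h+\nabla^2u-G(du),\qquad G(\omega):=\tfrac12|\omega|^2h-\omega\otimes\omega .
\end{equation}
By \eqref{Sb}, $G(\omega)\in\overline\Gamma$ for every covector $\omega$. We call $u$ {\em admissible} if $A_h[u]\in\Gamma$, and we then set $\cF(u):=F_h(A_h[u])$. The linearizations of $A_h[\,\cdot\,]$ and $\cF$ at $u$ are
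\[
A'_u\psi:=\nabla^2\psi+du\otimes d\psi+d\psi\otimes du-\langle du,d\psi\rangle h,
\qquad
\cD_u\psi:=F'(A_h[u])\cdot A'_u\psi .
\]
The operator $\cD_u$ is elliptic and has no zeroth order term. A solution $g$ is non degenerate exactly when
\[
L_g\varphi:=F'(A_g)\cdot\nabla^2\varphi+2\varphi
\]
has trivial kernel, since this is the linearization of $u\mapsto e^{2u}F_g(A_g[u])$ at $0$.

\begin{lem}\label{concave}
At any point where $u$ and $w$ are admissible, $\cD_u(w-u)\ge\cF(w)-\cF(u)$.
\end{lem}

\begin{proof}
With $\psi=w-u$, formula \eqref{conf} gives $A_h[u]+A'_u\psi=A_h[w]+G(d\psi)$. Contract with $F'(A_h[u])$ and use \eqref{cone}.
\end{proof}

\section{Approximate solutions and continuity path}\label{s:as}

Let $(M,g)$ be the disjoint union of $(M_1,g_1)$ and $(M_2,g_2)$, and let $M^*:=M\setminus\{p_1,p_2\}$. Fix a smooth positive function $r$ on $M^*$ which near each $p_i$ equals $|x|$, where $x$ denotes the normal coordinates. For small $r_0$ and $3\e<r_0$, the manifold $M_\e$ is the union of the neck and its exterior,
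\[
T:=\{\e\le r\le r_0\}/\sim\,,\qquad K:=\{r\ge r_0\}.
\]
On $T\simeq[-\log(r_0/\e),\log(r_0/\e)]\times\Sp$ we use the smooth coordinates $(t,x/|x|)$, where $r=\e e^{|t|}$ and the sign of $t$ distinguishes the two summands. We write
\[
m(\psi):=\max_K|\psi| .
\]
The radius $r_0$ will be decreased in Lemmas \ref{approx}, \ref{mp} and \ref{upper}, and is fixed afterwards. The necksize $\e$ is always small in terms of $r_0$. In estimates on $T$, the positive constants $c,C$ and those implied by $O(\cdot)$ are independent of $\e$ and $r_0$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Let $\delta$ be the Euclidean metric in the coordinates $x$. Put $\bg:=\delta+\chi(r/\e)(g-\delta)$ on $T$ and $\bg:=g$ on $K$, and define
\begin{equation}\label{def}
v:=-\tfrac2a\log\big(1+(\e/r)^a\big),\qquad g_\e:=e^{-2v}\bg,\qquad z:=\log r-v .
\end{equation}
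Note that $-2n\log2\le v<0$. Neither $\bg$ nor $v$ is smooth across $\{r=\e\}$. However, for $r\le2\e$,
\[
r^{-2}\bg=dt^2+g_{\Sp},\qquad z=\log\e+\tfrac2a\log\big(2\cosh\tfrac{at}2\big).
\]
Hence $z$ and $g_\e=e^{2z}r^{-2}\bg$ are smooth on $M_\e$. (The exponent $(n-2k)/k$ in place of $a$ would give the $\sigma_k$--Schwarzschild neck of \cite{cm}.) From now on $\cF$, $\cD_u$ and admissibility refer to the background metric $g_\e$, and we set $f:=\cF(0)=F_{g_\e}(A_{g_\e})$.

\begin{lem}\label{approx}
For small $r_0$ and $\e$, the metric $g_\e$ is $k$--admissible, and the following hold.
\begin{itemize}
\item[(i)] On each compact subset of $M^*$, $g_\e-g$ and $f-1$ are $O(\e^a)$ in every $C^l$ norm.
\item[(ii)] On $T$ we have $f\ge1$, the function $z$ is admissible, and $\cF(z)\ge f+c\,r^{-2}$.
\end{itemize}
\end{lem}

\begin{proof}
Statement (i) and admissibility on $K$ are immediate from \eqref{def}. By continuity it remains to work on $\{\e<r\le r_0\}$, where we compute with respect to $\bg$.

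In normal coordinates $\partial^j(\bg-\delta)=O(r^{2-j})$ for $j=0,1,2$, uniformly in $\e$. The Gauss lemma $g_{\alpha\beta}x^\beta=x^\alpha$ passes to $\bg$. Thus, taking $\omega=dr$ in the definition of $S_b$,
\begin{equation}\label{bg}
|dr|=1,\qquad r\nabla^2r=S_{-1}+O(r^2),\qquad A_{\bg}=O(1).
\end{equation}
If $w=w(r)$ and $rw'=2\theta(r)$ with $\theta>0$, then \eqref{conf} and \eqref{bg} give
\begin{equation}\label{radial}
A_{\bg}[w]=A_{\bg}+\frac{2\theta(1-\theta)}{r^2}\,S_0+\frac{2\theta'}{r}\,dr\otimes dr+O(\theta).
\end{equation}
For $w=v$ we have
\[
\theta=\frac{\e^a}{\e^a+r^a}\in\big(0,\tfrac12\big],\qquad r\theta'=-a\theta(1-\theta),\qquad e^{-2v}=(1-\theta)^{-4/a}\le1+C\theta .
\]
Put $A_*:=A_g$ where $r\ge3\e$, and $A_*:=\bg/2$ where $r<3\e$. Then $A_*\in\Gamma$ and $F_{\bg}(A_*)=1$. Moreover $A_{\bg}=A_*+O(\theta)$, because $\theta\ge1/4$ where $r<3\e$. So \eqref{radial} becomes
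\begin{equation}\label{Age}
A_{g_\e}=A_*+\frac{2\theta(1-\theta)}{r^2}\,\big(S_a+O(r^2)\big).
\end{equation}
For small $r_0$, \eqref{cone} and \eqref{Sb} show that $A_{g_\e}\in\Gamma$ and
\[
F_{\bg}(A_{g_\e})\ge1+c\,\theta r^{-2}\ge e^{-2v}.
\]
This says that $f\ge1$.

The metric $e^{-2z}g_\e=r^{-2}\bg$ corresponds to $w=\log r$, that is, to $\theta\equiv1/2$ in \eqref{radial}. Keeping the letter $\theta$ for the function in \eqref{Age}, we therefore have
\[
r^2A_{r^{-2}\bg}=\tfrac12S_0+O(r^2),\qquad r^2A_{g_\e}=2\theta(1-\theta)S_a+O(r^2).
\]
In particular $z$ is admissible for small $r_0$. Now $2\theta(1-\theta)\le\frac12$, and $F$ is uniformly continuous on bounded subsets of $\overline\Gamma$. Hence, for small $r_0$,
\[
r^2\big(F_{\bg}(A_{r^{-2}\bg})-F_{\bg}(A_{g_\e})\big)\ge\tfrac14\big(F(S_0)-F(S_a)\big)>0 .
\]
Multiplying by $e^{2v}\ge2^{-4n}$ completes the proof.
\end{proof}

An admissible function $u$ makes $e^{-2u}g_\e$ a solution of \eqref{yamabe} precisely when
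\[
\cN(u):=\cF(u)-e^{-2u}
\]
vanishes. We consider the equations
\begin{equation}\label{path}
\cN(u)=\tau\,\cN(0)=\tau(f-1),\qquad \tau\in[0,1].
\end{equation}
For $\tau=1$ the function $u=0$ is a solution. The linearization of \eqref{path} is
\[
\LL_u:=\cD_u+2e^{-2u}.
\]
We call $u\in C^\infty(M_\e)$ a {\em tame solution} if it is admissible, solves \eqref{path} for some $\tau\in[0,1]$, and satisfies $|u|\le2n$. Since $f\ge1$ on the neck, every tame solution satisfies
\begin{equation}\label{squeeze}
e^{-2u}\le\cF(u)\le e^{-2u}+f-1\qquad\text{on }T.
\end{equation}

\section{Linear analysis}\label{s:lin}

\subsection{Removable singularities}

\begin{lem}\label{removable}
A bounded smooth solution of $L_g\varphi=0$ on $M^*$ vanishes identically.
\end{lem}

\begin{proof}
Let $\xi\in C^\infty(M)$ and let $L_g^*$ be the formal adjoint of $L_g$. As $s\to0$,
\[
0=\int_M\varphi\,L_g^*\big(\chi(r/s)\,\xi\big)=\int_M\varphi\,L_g^*\xi+O(s^{n-2}).
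\]
Since $n\ge3$, $\varphi$ solves $L_g\varphi=0$ on $M$ in the sense of distributions. So it is smooth, and it vanishes because $g_1$ and $g_2$ are non degenerate.
\end{proof}

\subsection{A uniform maximum principle on the neck}

\begin{lem}\label{mp}
Let $\Lambda:=2e^{4n}$. If $r_0$ is small, the following holds for every tame solution $u$. If $\psi\in C^2(M_\e)$ satisfies $\cD_u\psi\ge-\Lambda\psi$ at the points of $T$ where $\psi>0$, then $\psi\le2\,m(\psi)$ on $M_\e$.
\end{lem}

\begin{proof}
The barrier is $\zeta:=e^{z-u}=re^{-v-u}$, which satisfies $cr\le\zeta\le Cr$. We use in turn the convexity of the exponential, Lemma \ref{concave}, and Lemma \ref{approx}(ii) together with \eqref{squeeze}. On $T$ they give
\[
\cD_u\zeta\ge\zeta\,\cD_u(z-u)\ge\zeta\,\big(\cF(z)-\cF(u)\big)\ge\zeta\,\big(c\,r^{-2}-e^{4n}\big).
\]
So if $r_0$ is small, then $0<\zeta\le\frac12$ and $\cD_u\zeta>\Lambda$ on $T$.

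Suppose that $\mu:=\max\psi>2\,m(\psi)$. Then $\mu$ is positive and is attained in $T$. Let $q$ be a maximum point of $\psi+\mu\zeta$ on $T$. We have $\psi(q)\ge\mu/2>m(\psi)$, so $q\notin K$, and $q$ is interior to $T$. At $q$,
\[
0\ge\cD_u(\psi+\mu\zeta)>-\Lambda\mu+\Lambda\mu=0,
\]
which is absurd.
\end{proof}

\begin{cor}\label{lower}
Let $u$ be a tame solution. Then $u\ge-2\,m(u)$ on $M_\e$. Every $\varphi$ in the kernel of $\LL_u$ satisfies $|\varphi|\le2\,m(\varphi)$ on $M_\e$.
\end{cor}

\begin{proof}
By Lemma \ref{concave} and \eqref{squeeze}, on $T$ we have $\cD_u(-u)\ge f-\cF(u)\ge1-e^{-2u}$. Where $-2n\le u<0$, the right hand side is at least $-\Lambda\cdot(-u)$. So Lemma \ref{mp} applies to $\psi=-u$. It also applies to $\psi=\pm\varphi$, since $\cD_u\varphi=-2e^{-2u}\varphi$ and $2e^{-2u}\le\Lambda$.
\end{proof}

\section{Nonlinear analysis}\label{s:nonlin}

\subsection{Interior estimates}

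This subsection does not involve the connected sum. Its result will be applied only on compact subsets of $M^*$, or on $M_\e$ with $\e$ fixed.

\begin{lem}[\cite{gwloc,chen}]\label{interior}
Let $(\Omega,h)$ be a Riemannian $n$--manifold and let $E\in C^\infty(\Omega)$. Let $u$ be smooth and admissible with respect to $h$, and suppose that
\[
F_h(A_h[u])=e^{-2u}+E\ge\lambda>0,\qquad |u|\le2n .
\]
Then $u$ is bounded in every $C^l$ norm on every compact subset of $\Omega$. For fixed $\lambda$, the bounds are uniform when $h$ and $E$ range over $C^\infty_{loc}$--compact sets of metrics and functions.
\end{lem}

\begin{proof}
In this proof all operators refer to $h$. Put
\[
W:=A_h[u],\qquad H:=\Delta u+|du|^2,\qquad Q:=1+|\nabla^2u|,\qquad \kappa:=\tr F'(W).
\]
By \eqref{cone}, $\kappa\ge F(I)=2$. Admissibility gives
\begin{equation}\label{trace}
0<\tr W=H-\tfrac n2|du|^2+\tr A_h=\Delta u-\tfrac{n-2}2|du|^2+\tr A_h .
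\end{equation}
Hence $|du|^2+|H|\le CQ$. Differentiating \eqref{conf} and commuting derivatives, we find in an orthonormal frame
\begin{align*}
\Delta W_{ij}&=(\Delta u)_{ij}+(\Delta u)_iu_j+u_i(\Delta u)_j+2u_{ip}u_{jp}-\big(u_p(\Delta u)_p+|\nabla^2u|^2\big)\delta_{ij}+O(Q),\\
2u_p\nabla_pW_{ij}&=2u_pu_{pij}+(|du|^2)_iu_j+u_i(|du|^2)_j-u_p(|du|^2)_p\,\delta_{ij}+O(Q).
\end{align*}
The sum of these identities is
\[
(\Delta+2\nabla_{\nabla u})W=A'_uH-|\nabla^2u|^2h+O(Q).
\]
Contract it with $F'(W)$. By concavity, the left hand side becomes at least $(\Delta+2\nabla_{\nabla u})(e^{-2u}+E)$, which is $O(Q)$. Thus $\cD_uH\ge\kappa\,(Q^2-CQ)$.

Let $\xi$ be a compactly supported cutoff with $0\le\xi\le1$. At a positive maximum of $\xi^2H$ we have $\xi\,dH=-2H\,d\xi$, and so
\[
0\ge\cD_u(\xi^2H)=\xi^2\cD_uH+H\big(\cD_u(\xi^2)-8F'(W)\cdot d\xi\otimes d\xi\big)\ge\kappa\,Q\,\big(\xi^2Q-C-C\xi\,Q^{1/2}\big).
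\]
Therefore $\xi^2Q\le C$ at that point, and $\xi^2H\le C$ everywhere. By \eqref{trace}, $|du|$, $|\Delta u|$ and $\tr W$ are locally bounded.

For $k=1$ the equation is semilinear, and $W^{2,p}$ and Schauder estimates finish the proof. For $k\ge2$ we have $|W|^2=\sigma_1(W)^2-2\sigma_2(W)<(\tr W)^2$, so $u$ is locally bounded in $C^2$. Since $F(W)\ge\lambda$, the matrix $W$ stays in a compact subset of $\Gamma$. The Evans--Krylov theorem \cite[Theorem 17.14]{gt} turns a $C^2$ bound into an interior $C^{2,\beta}$ bound for smooth equations that are uniformly elliptic and concave in the Hessian. It applies here, and Schauder estimates give the higher derivatives.
\end{proof}

\subsection{Uniform estimates}

\begin{lem}\label{upper}
If $r_0$ is small, every tame solution satisfies $u+v\le2\,m(u)+C\e$ on $M_\e$.
\end{lem}

\begin{proof}
Let $U:=u+v$, so that $e^{-2u}g_\e=e^{-2U}\bg$. We may assume that $\mu:=\max U>2\,m(u)$, and we show that $\mu\le C\e$. Since $U\le m(u)$ on $K$, the value $\mu$ is attained in $T$. Let $q$ be a maximum point of $U+\mu r$ on $T$. For $r_0\le\frac12$ we have $U(q)\ge\mu/2$, so $q\notin K$.

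Nor does $q$ lie on $\{r=\e\}$. Indeed $u$ is smooth there, while $v+\mu r$ is a function of $r=\e e^{|t|}$ with positive $r$--derivative. So the $t$--derivative of $U+\mu r$ jumps upwards at $t=0$, which is impossible at a maximum.

Thus $U+\mu r$ is smooth near $q$, and $\nabla^2(U+\mu r)\le0$ at $q$, where derivatives refer to $\bg$. By \eqref{conf},
\[
A_{\bg}=A_{\bg}[U]+\mu\nabla^2r+G(dU)-\nabla^2(U+\mu r).
\]
At $q$, the last two summands $G(dU)$ and $-\nabla^2(U+\mu r)$ lie in $\overline\Gamma$. The first lies in $\Gamma$, and \eqref{squeeze} gives
\[
F_{\bg}(A_{\bg}[U])=e^{-2v}\cF(u)\ge e^{-2U}\ge1-2\mu .
\]
By \eqref{Sb} and \eqref{bg}, $\nabla^2r\in\Gamma$ and $F_{\bg}(\nabla^2r)\ge c/r$ for small $r_0$. So \eqref{cone} shows that, at $q$,
\[
A_{\bg}\in\Gamma,\qquad F_{\bg}(A_{\bg})\ge1-2\mu+c\mu/r .
\]
On the other hand $F_{\bg}(A_{\bg})\le1+C\e/r$, because $\bg=g$ for $r\ge3\e$ and $A_{\bg}$ is bounded. Hence $(c-2r_0)\mu\le C\e$, and it suffices to take $r_0\le c/4$.
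\end{proof}

We now fix $r_0$. By Corollary \ref{lower} and Lemma \ref{upper}, every tame solution satisfies
\begin{equation}\label{C0}
-2\,m(u)\ \le\ u\ \le\ 2\,m(u)+C\e+2n\log\big(1+(\e/r)^a\big)\qquad\text{on }M_\e .
\end{equation}

\begin{pro}\label{key}
There are $\eta,\e_1,C_1>0$ with the following property. If $\e\le\e_1$ and $u$ is a tame solution on $M_\e$ with $m(u)\le\eta$, then $m(u)\le C_1\e^a$ and $\LL_u$ is injective.
\end{pro}

\begin{proof}
Otherwise there are $\e_j\to0$ and tame solutions $u_j$ on $M_{\e_j}$, with parameters $\tau_j$, such that $m_j:=m(u_j)\to0$ and one of the two cases below holds for the whole sequence. By \eqref{C0}, $u_j\to0$ locally uniformly on $M^*$. By Lemmas \ref{approx}(i) and \ref{interior}, the convergence holds in $C^\infty_{loc}(M^*)$.

\smallskip
{\bf Case 1:} $m_j/\e_j^a\to\infty$. Put $\varphi_j:=u_j/m_j$. On any compact subset of $M^*$, the functions $su_j$, $0\le s\le1$, are admissible for large $j$, and
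\[
\Big(\int_0^1\LL_{su_j}\,ds\Big)\varphi_j=\frac{\cN(u_j)-\cN(0)}{m_j}=\frac{(\tau_j-1)(f-1)}{m_j}.
\]
The right hand side tends to $0$ in $C^\infty_{loc}(M^*)$ by Lemma \ref{approx}(i). By \eqref{C0}, $|\varphi_j|\le2+o(1)$ on compact subsets of $M^*$.

\smallskip
{\bf Case 2:} $\LL_{u_j}\varphi_j=0$ for some $\varphi_j\not\equiv0$. By Corollary \ref{lower} we can normalize $m(\varphi_j)=1$, and then $|\varphi_j|\le2$.

\smallskip
In both cases $m(\varphi_j)=1$, and the coefficients of the linear equation for $\varphi_j$ converge in $C^\infty_{loc}(M^*)$ to those of $L_g$. By Schauder estimates, a subsequence converges in $C^\infty_{loc}(M^*)$ to a function $\varphi$ with
\[
L_g\varphi=0,\qquad|\varphi|\le2,\qquad m(\varphi)=1 .
\]
This contradicts Lemma \ref{removable}.
\end{proof}

\subsection{Continuity argument}

\begin{proof}[Proof of Theorem \ref{main}]
Decrease $\e_1$ so that $\e_1\le\e_0$ and, for all $\e\le\e_1$,
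\[
C_1\e^a<\eta,\qquad 2C_1\e^a+C\e+2n\log2<2n,\qquad f\ge1-\tfrac12e^{-4n}\ \text{ on }M_\e .
\]
Here $C$ is the constant in \eqref{C0}, and the last condition can be met by Lemma \ref{approx}. Fix $\e\le\e_1$. Let $J$ be the set of $\tau\in[0,1]$ for which \eqref{path} has a tame solution with $m(u)\le\eta$. Taking $u=0$ shows that $1\in J$.

{\em $J$ is closed.} Tame solutions satisfy $\cF(u)\ge\frac12e^{-4n}$. By Lemma \ref{interior} on the fixed manifold $(M_\e,g_\e)$, every sequence of them has a smoothly convergent subsequence. The limit is admissible because $F=0$ on $\partial\Gamma$, and the remaining conditions are closed.

{\em $J$ is open.} Let $u$ be a tame solution with $m(u)\le\eta$. By Proposition \ref{key} and \eqref{C0}, it satisfies the strict inequalities $m(u)<\eta$ and $|u|<2n$. The operator $\LL_u:C^{2,\beta}(M_\e)\to C^{0,\beta}(M_\e)$ is Fredholm of index zero and injective, hence invertible. The implicit function theorem solves \eqref{path} for nearby values of $\tau$. The new solutions are $C^{2,\beta}$--close to $u$, so they are admissible and satisfy the same strict inequalities. They are smooth by elliptic regularity.

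Therefore $0\in J$. Let $u_\e$ be a corresponding solution and set
\[
\widetilde g_\e:=e^{-2u_\e}g_\e .
\]
This metric is $k$--admissible and satisfies \eqref{yamabe}. Differentiating $e^{2u}\cF(u)-1=e^{2u}\cN(u)$ at $u_\e$ gives $L_{\widetilde g_\e}=e^{2u_\e}\LL_{u_\e}$. So $\widetilde g_\e$ is non degenerate by Proposition \ref{key}.

Since $m(u_\e)\le C_1\e^a$, \eqref{C0} shows that $u_\e\to0$ locally uniformly on $M^*$ as $\e\to0$. Lemmas \ref{approx}(i) and \ref{interior} then give $\widetilde g_\e\to g$ in $C^\infty_{loc}(M^*)$.

Finally, for $\e_1<\e\le\e_0$ we pull back $\widetilde g_{\e_1}$ by a diffeomorphism $M_\e\to M_{\e_1}$.
\end{proof}

\end{document}
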